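\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}

\title[Caps and minimal Ramsey graphs]{Caps and the minimum degree of\\ minimal Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Bamberg, Bishnoi and
Lesgourgues: for all $r\ge2$ and $k\ge3$, some minimal $r$-Ramsey graph for
$K_k$ has a vertex of degree $O(k^5r^{5/2})$. In place of their group theoretic
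construction we use the lines $y=mx+c$ over $\F_{q^3}$, with $x$ restricted to a
cap, and colour each line by its slope modulo $\F_q$.
\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$ and $H$, we say that $G$ is \emph{$r$-Ramsey} for $H$ if its
edges cannot be coloured with $r$ colours without creating a monochromatic copy
of $H$. If no proper subgraph of $G$ shares this property, then $G$ is
\emph{$r$-Ramsey minimal} for $H$. We write $s_r(H)$ for the least degree that
occurs in any such minimal graph.

Burr, Erd\H{o}s and Lov\'asz \cite{BEL} introduced this parameter and showed
that $s_2(K_k)=(k-1)^2$. For fixed $k$, Fox, Grinshpun, Liebenau, Person and
Szab\'o \cite{FGLPS} proved that $s_r(K_k)$ is $r^2$ up to a polylogarithmic
factor, and the exact order $s_r(K_3)=\Theta(r^2\ln r)$ was found by Guo and
Warnke \cite{GW}. When both parameters vary, Fox et al.\ obtained the upper
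bound $O(k^6r^3)$, and H\`an, R\"odl and Szab\'o \cite{HRS} obtained
$O((r\ln r)^3(k\ln k)^2)$ in the range $r<k^2$. Our subject is the following
result from \cite{BBL}, which lowers the exponent of $r$ while remaining
polynomial in $k$.

\begin{thm}[Bamberg, Bishnoi, Lesgourgues]\label{thm:main}
For some absolute constant $C$, the inequality
$s_r(K_k)\le C(k-1)^5r^{5/2}$ holds whenever $r\ge2$ and $k\ge3$.
\end{thm}

Further bounds have appeared since. Bishnoi and Lesgourgues \cite{BL} showed
that $s_r(K_k)=O(k^3r^3\ln^3k)$, which implies Theorem~\ref{thm:main} only for
$r=O(k^4/\ln^6k)$. For large $r$ we have the following results from \cite{AMSV}.

\begin{thm}[Attwa, Mattheus, Szab\'o, Verstraete]\label{thm:AMSV}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ and $r$ are sufficiently large and $k\le r\log^2r$, then
\[s_r(K_k)\le 2^{400}k^2r^{2+30/k}\log^{20}r\,\log^{20}k.\]
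\item For each $k\ge3$ there is a constant $C_k$ with
$s_r(K_k)\le C_k(r\log r)^2$ for all $r\ge2$.
\end{enumerate}
\end{thm}

We therefore know of two earlier routes to Theorem~\ref{thm:main}. The original
one takes a Kantor family in a Heisenberg group and moves it by a specially
designed set of automorphisms. A computation with norms and traces shows that
the resulting geometries fit together, provided a certain cubic is irreducible,
and the existence of such a cubic rests on two further theorems about
irreducible polynomials. The other route combines \cite{BL} with both parts of
Theorem~\ref{thm:AMSV}, which need a pencil of Hermitian unitals and several
random steps.

We prove Theorem~\ref{thm:main}, for all $r$ and $k$ at once, from one linear
identity, the fact that a quadratic has at most two roots, and one union bound.
The proof gives $C=1024$, compared with $C=26{,}282$ in \cite{BBL}.

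Like the earlier proofs, ours starts from a reformulation due to Fox et al. The
\emph{$r$-colour $k$-clique packing number} $P_r(k)$ is the least size of a set
$V$ carrying pairwise edge-disjoint $K_{k+1}$-free graphs $G_1,\dots,G_r$ with
the following property: for every map $\chi\colon V\to\{1,\dots,r\}$, some $G_i$
has a copy of $K_k$ inside $\chi^{-1}(i)$.

\begin{lemma}[{Fox et al.\ \cite[Theorem 1.5]{FGLPS}}]\label{lem:FGLPS}
If $r,k\ge2$ are integers, then $s_r(K_{k+1})=P_r(k)$.
\end{lemma}

This identity, which \cite{BBL} also takes from \cite{FGLPS}, and Bertrand's
postulate are the only results that we quote in the proof.
Section~\ref{sec:background} recalls a classical cap. Section~\ref{sec:packing}
turns a packing of triangle-free geometries into a bound on $P_r(k)$, and
Section~\ref{sec:construction}, which contains the new step, builds such a
packing from the cap.

\section{Background}\label{sec:background}

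A \emph{cap} in a vector space over $\F_q$ is a set that meets every affine line
in at most two points. Equivalently, $x_1-x_0$ and $x_2-x_0$ are linearly
independent over $\F_q$ for any three distinct elements $x_0,x_1,x_2$ of the
set. The standard example below is the affine part of an elliptic quadric.

\begin{lemma}\label{lem:cap}
For every odd prime $q$, the space $\F_q^3$ contains a cap of size $q^2$.
\end{lemma}

\begin{proof}
Fix a non-square $\nu\in\F_q$ and let $\calO=\{(a,b,a^2-\nu b^2):a,b\in\F_q\}$.
The points of $\calO$ on a line $\{(a,b,c)+t(u,v,w):t\in\F_q\}$, where
$(u,v,w)\ne(0,0,0)$, correspond to the roots $t$ of
\[(a+tu)^2-\nu(b+tv)^2-(c+tw).\]
If $(u,v)\ne(0,0)$, the coefficient of $t^2$ is $u^2-\nu v^2\ne0$. Otherwise the
coefficient of $t$ is $-w\neq0$. In both cases there are at most two roots.
\end{proof}

\section{Packing triangle-free geometries}\label{sec:packing}

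An \emph{$(r,h,d)$-packing} on a finite non-empty set $\calP$ of \emph{points}
consists of pairwise disjoint families $\calL_1,\dots,\calL_r$ of $h$-element
subsets of $\calP$, called \emph{lines}, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} At most one line of $\calL=\calL_1\cup\dots\cup\calL_r$ passes
through any two distinct points.
\item\label{P2} For each $i$, exactly $d$ lines of $\calL_i$ pass through each
point.
\item\label{P3} For each $i$, if three distinct points are pairwise joined by
lines of $\calL_i$, then a single line contains all three.
\end{enumerate}

We place a random complete $k$-partite graph on each line. This idea is due to
Dudek and R\"odl \cite{DR} and was applied to packings in \cite{FGLPS}. The next
lemma is a variant of \cite[Lemma 3.1]{BBL}. To shorten its proof, we label the
points of a line independently, as is done for a single graph in
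\cite[Section 2]{MV}, and we take the union bound directly over colourings.

\begin{lemma}\label{lem:packing}
Let $r,k\ge2$. If $\calP$ has an $(r,h,d)$-packing with $h\ge2rk\ln k$ and
$d>2k\ln r$, then $P_r(k)\le|\calP|$.
\end{lemma}

\begin{proof}
Let $n=|\calP|$. Counting incidences gives $|\calL|=rdn/h$. For every line
$\ell\in\calL$ and every point $p\in\ell$, choose a label
$f_\ell(p)\in\{1,\dots,k\}$ uniformly at random, with all choices independent.
Join $p$ and $p'$ in $G_i$ if they lie on a line $\ell\in\calL_i$ and
$f_\ell(p)\ne f_\ell(p')$.

The graphs $G_1,\dots,G_r$ are edge-disjoint by \ref{P1}. By \ref{P1} and
\ref{P3}, the line $\ell$ through two vertices of a clique of $G_i$ contains the
whole clique, and $f_\ell$ is then injective on the clique. Hence every $G_i$ is
$K_{k+1}$-free, whatever the labels are.

Call a colouring $\chi\colon\calP\to\{1,\dots,r\}$ \emph{bad} if no $G_i$ has a
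copy of $K_k$ inside $\chi^{-1}(i)$. Fix $\chi$, and for $\ell\in\calL_i$ put
$U_\ell=\ell\cap\chi^{-1}(i)$. Each point belongs to exactly $d$ of these sets
by \ref{P2}, so $\sum_{\ell\in\calL}|U_\ell|=dn$. If $\chi$ is bad, then for
every line $\ell$ one of the $k$ labels is missing from $f_\ell(U_\ell)$. For a
given line this has probability at most
$k(1-1/k)^{|U_\ell|}\le ke^{-|U_\ell|/k}$, and these events are independent.
Thus $\chi$ is bad with probability at most $k^{|\calL|}e^{-dn/k}$, and the
probability that some colouring is bad is at most
\[
r^nk^{rdn/h}e^{-dn/k}
=\exp\left[n\left(\ln r+\frac{rd\ln k}{h}-\frac dk\right)\right].
\]
This is less than $1$, since $\ln r<d/(2k)$ and $(rd\ln k)/h\le d/(2k)$. So for
some choice of labels no colouring is bad, and $P_r(k)\le n$.
\end{proof}

\section{The construction}\label{sec:construction}

We regard $\F_{q^3}$ both as a field and as a three-dimensional vector space
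over $\F_q$. The field structure gives \ref{P1}, and a cap in the vector space
gives \ref{P3}.

\begin{thm}\label{thm:construction}
Let $q$ be an odd prime, and let $r$ and $h$ be integers with $2\le r\le q^2$
and $2\le h\le q^2$. Then there is an $(r,h,q)$-packing on a set of $hq^3$
points.
\end{thm}

\begin{proof}
Subsets of caps are caps, so Lemma~\ref{lem:cap} provides a cap
$X\subseteq\F_{q^3}$ of size $h$. Choose $r$ distinct cosets $M_1,\dots,M_r$
among the $q^2$ additive cosets of $\F_q$ in $\F_{q^3}$, and define
\begin{gather*}
\calP=X\times\F_{q^3},\qquad \ell_{m,c}=\{(x,mx+c):x\in X\},\\
\calL_i=\{\ell_{m,c}: m\in M_i,\ c\in\F_{q^3}\}.
\end{gather*}

If distinct points $(x,y)$ and $(x',y')$ lie on $\ell_{m,c}$, then $x\ne x'$,
$m=(y-y')/(x-x')$ and $c=y-mx$. This proves \ref{P1}. It also shows that a line
determines its \emph{slope} $m$, so the families $\calL_i$ are disjoint. Every
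point lies on exactly one line of each slope, which proves \ref{P2} with
$d=|M_i|=q$.

For \ref{P3}, let $p_j=(x_j,y_j)$, $j=0,1,2$, be distinct points that are
pairwise joined by lines of $\calL_i$. Then $x_0,x_1,x_2$ are distinct. Let
$m_1,m_2,m\in M_i$ be the slopes of the lines $p_0p_1$, $p_0p_2$, $p_1p_2$,
respectively. Computing $y_1-y_2$ in two ways gives
$m_1(x_1-x_0)-m_2(x_2-x_0)=m(x_1-x_2)$, that is,
\[
(m_1-m)(x_1-x_0)=(m_2-m)(x_2-x_0).
\]
Both $m_1-m$ and $m_2-m$ belong to $\F_q$, because $M_i$ is a coset of $\F_q$.
As $X$ is a cap, $x_1-x_0$ and $x_2-x_0$ are linearly independent over $\F_q$.
Hence $m_1=m_2=m$, and the line of slope $m$ through $p_0$ contains all three
points.
\end{proof}

Theorem~\ref{thm:main} is the next statement with $k-1$ in place of $k$.

\begin{cor}\label{cor:main}
If $r,k\ge2$, then $s_r(K_{k+1})\le1024\,k^5r^{5/2}$.
\end{cor}

\begin{proof}
Bertrand's postulate gives a prime $q$, necessarily odd, with
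$2k\sqrt r<q\le4k\sqrt r$. Since $r\le q^2$, Theorem~\ref{thm:construction}
gives an $(r,q^2,q)$-packing on $q^5$ points. We have $q^2>4rk^2>2rk\ln k$ and
$q>2k\sqrt r>2k\ln r$, so Lemmas~\ref{lem:FGLPS} and~\ref{lem:packing} yield
\[s_r(K_{k+1})=P_r(k)\le q^5\le1024\,k^5r^{5/2}.\qedhere\]
\end{proof}

\section{Concluding remarks}

Each geometry $(\calP,\calL_i)$, taken alone, is well known. Its dual is the
hypergraph of Ruzsa and Szemer\'edi \cite{RS} and of Erd\H{o}s, Frankl and
R\"odl \cite{EFR}, with a cap in the role of Behrend's sphere. Mubayi and
Verstraete \cite{MV} used the version with a sphere to bound Erd\H{o}s--Rogers
functions. The same dual is also a subgeometry of the generalised quadrangle of
Tits associated with an elliptic quadric, which is dual to the Hermitian
quadrangle used in \cite{BBL} (see \cite[Chapter 3]{PT}). The plan of packing
geometries with these parameters belongs to \cite{BBL}. What we add is the way
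to pack them: after identifying $\F_q^3$ with $\F_{q^3}$, all $q^2$ copies lie
in one affine plane, where two lines automatically meet at most once.

The freedom to shrink the cap gives slightly more than
Corollary~\ref{cor:main}. The following bound implies the refined estimate
\cite[Theorem 5.1]{BBL} for cliques on at least three vertices, and it shows
that $s_r(K_{k+1})=O(k^4r^{5/2}\ln k)$ uniformly in $r$ and $k$.

\begin{thm}
Let $r,k\ge2$, and put $h=\lceil2rk\ln k\rceil$ and $z=\max\{2k\ln r,\sqrt h\}$.
Then
\[s_r(K_{k+1})\le 8hz^3\le 8z^5.\]
\end{thm}

\begin{proof}
As $z>2$, there is an odd prime $q$ with $z<q\le2z$. Then $r\le h\le q^2$, so
Theorem~\ref{thm:construction} gives an $(r,h,q)$-packing on $hq^3\le8hz^3$
points. Since $h\ge2rk\ln k$ and $q>2k\ln r$, Lemmas~\ref{lem:FGLPS}
and~\ref{lem:packing} give the first inequality. The second holds because
$h\le z^2$.
\end{proof}

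Bamberg, Bishnoi and Lesgourgues \cite[Conjecture 5.2]{BBL} conjectured an upper
bound of $k^2r^2$ times a polynomial in $\ln k$ and $\ln r$.
Theorem~\ref{thm:AMSV} confirms this in a wide range, where it is asymptotically
stronger than the bounds above. Our argument does not settle the conjecture.

\end{document}
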